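\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cactus}[2]{\mathfrak{K}_{#1}(#2)}
\newcommand{\linspan}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title{Determinantal equations of cactus varieties\\ follow from a Koszul complex}
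\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-th cactus variety of an embedded projective scheme is the closure of the union of the spans of its finite subschemes of degree at most $r$. Buczy\'nska, Buczy\'nski and Farnik proved that, in a sufficiently ample embedding, it is the zero set of the minors of a matrix of linear forms. We give a short proof of their theorem, for all projective schemes and in all characteristics. At a point where the matrix has rank $r$, its kernel is a linear system whose base scheme has degree at most $r$. The Koszul complex of this system shows that the point lies in the span of the base scheme. The positivity required is one explicit vanishing condition, which Fujita's theorem supplies. As a complement, we show that any two sufficiently ample line bundles may be used to build the matrix, answering a question of the same authors.
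\end{abstract}

{\footnotesize\noindent\textbf{keywords}: cactus varieties, determinantal equations, Koszul complex, base schemes, Fujita vanishing\par}

\tableofcontents

\section{Introduction}

The base field $\kk$ is algebraically closed, and its characteristic is arbitrary. Other fields are treated in Appendix~\ref{sec_fields}.

\subsection{Cactus varieties and catalecticant matrices}

Let $X$ be a projective scheme, possibly reducible or non-reduced. We abbreviate $H^i(X,\cF)$ to $H^i(\cF)$, its dimension to $h^i(\cF)$, and $A^{\otimes k}$ to $A^k$. A very ample line bundle $L$ embeds $X$ in $\PP(H^0(L)^*)$. We regard a closed point $p$ of this space as a non-zero functional on $H^0(L)$, defined up to scale. The linear span of a closed subscheme $R\subset X$ with ideal sheaf $\cI_R$ is then
\[
\linspan{R}=\{p \mid p \text{ vanishes on } H^0(\cI_R\otimes L)\},
\]
and the $r$-th \emph{cactus variety} is
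\[
\cactus{r}{X}=\overline{\bigcup_{\deg R\leqslant r}\linspan{R}}.
\]
Here $R$ runs through finite subschemes of $X$, including the empty one. If $X$ is a variety, allowing only reduced $R$ gives the secant variety.

A \emph{splitting} $L=A\otimes B$ into two line bundles gives the \emph{catalecticant matrix} $M_{A,B}=(a_ib_j)$, where $(a_i)$ and $(b_j)$ are bases of $H^0(A)$ and $H^0(B)$. Its entries are linear forms on $\PP(H^0(L)^*)$. We write $\{\rk M_{A,B}\leqslant r\}_{\mathrm{red}}$ for the reduced zero set of its minors of size $r+1$.

\subsection{Equations in a sufficiently ample embedding}

\begin{defin}
A property holds for \emph{sufficiently ample} line bundles on $X$ if, for some line bundle $L_0$, it holds for $L_0\otimes N$ whenever $N$ is ample.
\end{defin}

Our purpose is to reprove the main theorem of \cite{BBF24}.

\begin{thm}[Buczy\'nska, Buczy\'nski, Farnik]\label{thm_main}
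Let $X$ be a projective scheme and $r'$ an integer. Every sufficiently ample line bundle $L$ on $X$ is very ample and has a splitting $L=A\otimes B$ such that, in $\PP(H^0(L)^*)$,
\begin{equation}\label{equ_main}
\cactus{r}{X}=\{\rk M_{A,B}\leqslant r\}_{\mathrm{red}}\quad\text{for all } r\leqslant r'.
\end{equation}
\end{thm}

Increasing $r'$ strengthens the claim, so we assume $r'\geqslant1$ throughout. We deduce the theorem from the following criterion.

\begin{thm}\label{thm_criterion}
Let $H$ be a very ample line bundle on a projective scheme $X$, and put $A=H^{r'}$. Suppose that a line bundle $B$ satisfies
\begin{equation}\label{equ_vanishing}
H^i(B\otimes A^{-i})=0\quad\text{for all } i>0.
\end{equation}
Then $L=A\otimes B$ is very ample and \eqref{equ_main} holds.
\end{thm}

In this criterion $A$ stays fixed while $L$ grows. In \cite{BBF24} both factors grow and $A$ is a high power of another line bundle. The authors ask in \cite[\S6.1]{BBF24} whether any two sufficiently ample factors would do. A second use of our Koszul lemma shows that they would.

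\begin{thm}\label{thm_all}
Given $X$ and $r'$, there is a line bundle $L_0$ with the following property. Whenever $A\otimes L_0^{-1}$ and $B\otimes L_0^{-1}$ are nef, $L=A\otimes B$ is very ample and \eqref{equ_main} holds.
\end{thm}

\subsection{Earlier results and methods}

Eisenbud, Koh and Stillman \cite{EKS88} conjectured that secant varieties of curves of high degree have determinantal ideals. For smooth curves, Ravi \cite{Rav94} proved the set-theoretic statement and Ginensky \cite{Gin10} the scheme-theoretic one. Sidman and Smith \cite{SS11} showed that $2\times2$ minors generate the ideal of a sufficiently ample embedding of $X$ itself, and extended the conjecture to higher dimensions. The counterexamples in \cite{BGL13,BB14} explain why cactus varieties must replace secant varieties in general. Equality \eqref{equ_main} for Veronese embeddings is \cite[Thm~1.5]{BB14}. More recently, Agostini and Park \cite{AP25} obtained ideal-theoretic statements for smooth $X$ in characteristic zero, when $\dim X\leqslant2$ or $r\leqslant2$.

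The only earlier proof of Theorem~\ref{thm_main} in full generality that we know is the original one. It writes $L=L_1^d\otimes L_2$ by finding a lattice point in a region bounded by translated nef cones, and then develops apolarity in the bigraded section ring of $L_1$ and $L_2$. It relies on Macaulay's bound, Gotzmann's persistence theorem, multigraded regularity, the theorem of Sidman and Smith, and relative Fujita vanishing over a Hilbert scheme. The proof below needs none of these. It consists of two lemmas on linear systems and a few lines of linear algebra.

The ingredients are classical.
\begin{itemize}
\item Taking the base locus of the kernel of a catalecticant is Sylvester's method; see \cite[\S5.4]{IK99}, \cite{OO13} and \cite{BB14}. The finite scheme in \cite{BBF24} is also cut out by annihilating sections.
\item The inclusion ``$\subset$'' in \eqref{equ_main} is a case of Ga{\l}\k{a}zka's theorem \cite{Gal17}. We include its proof.
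\item Lemma~\ref{lem_degree} rests on the standard fact that the Hilbert function of a finite scheme increases until it reaches the degree.
\item Lemma~\ref{lem_koszul} is the Castelnuovo--Mumford multiplication argument with finitely many base points allowed. Chasing cohomology through a complex that is exact off a small set is a technique from \cite{GLP83}; see also \cite[App.~B]{Laz04}. Koszul complexes are combined with Fujita vanishing in \cite[Lem.~2.3(2)]{AP25} to prove higher order very ampleness.
\end{itemize}
What we add is the observation that these tools suffice once $A$ is kept fixed. The Koszul complex of every subspace of $H^0(A)$ is built from the same line bundles. Hence the single condition \eqref{equ_vanishing} handles all points $p$ at once.

\subsection{Overview}

Section~\ref{sec_positivity} states the two theorems that we quote. Section~\ref{sec_systems} proves the two lemmas, and Section~\ref{sec_cacti} completes the proofs of Theorems~\ref{thm_criterion} and~\ref{thm_main}. The rest of the paper is not needed for these results. Section~\ref{sec_all} proves Theorem~\ref{thm_all}, Section~\ref{sec_questions} notes the limits of the method, and Appendix~\ref{sec_fields} removes the assumption on the field.

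\section{Sufficiently ample line bundles}\label{sec_positivity}

Let $H$ be a very ample line bundle on a projective scheme $X$. A coherent sheaf $\cF$ is \emph{$H$-regular} if $H^i(\cF\otimes H^{-i})=0$ for all $i>0$. Beyond basic properties of coherent cohomology, the proof of Theorem~\ref{thm_main} uses only the following two results.

\begin{thm}[{Mumford, \cite[Lecture~14]{Mum66}, \cite[Thm~1.8.5]{Laz04}}]\label{thm_mumford}
An $H$-regular sheaf is globally generated.
\end{thm}

\begin{thm}[{Fujita, \cite[Thm~(1)]{Fuj83}, \cite[Thm~1.4.35]{Laz04}}]\label{thm_fujita}
For each coherent sheaf $\cF$ on $X$ there is an integer $m(\cF,H)$ such that
\[
H^i(\cF\otimes H^m\otimes N)=0
\]
for all $i>0$, all $m\geqslant m(\cF,H)$ and all nef line bundles $N$.
\end{thm}

Recall also that ample line bundles are nef, and that the product of a very ample line bundle with a globally generated one is very ample.

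\section{Linear systems with finite base scheme}\label{sec_systems}

Let $A$ be a line bundle on a projective scheme $X$. The \emph{base scheme} of a subspace $W\subset H^0(A)$ is the closed subscheme $R\subset X$ such that the evaluation map $W\otimes\cO_X\to A$ has image $\cI_R\otimes A$.

\subsection{Degree of the base scheme}

Only the case $G=\cO_X$ of the next lemma is needed for Theorem~\ref{thm_main}.

\begin{lemma}\label{lem_degree}
Let $A=H^{r'}\otimes G$, where $H$ is very ample and $G$ is a globally generated line bundle. If $W\subset H^0(A)$ has codimension $c\leqslant r'$, then its base scheme $R$ is finite of degree at most $c$.
\end{lemma}

\begin{proof}
Otherwise $R$ contains a finite subscheme $Z$ of degree exactly $c+1$. Indeed, if $\dim R>0$ take $c+1$ distinct points, and if $R$ is finite use a composition series of $\cO_R$.

Choose $h\in H^0(H)$ and $g\in H^0(G)$ vanishing at no point of $Z$, and put
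\[
U=\{(s/h)|_Z \mid s\in H^0(H)\}\subset H^0(\cO_Z).
\]
This space contains $1$, and it generates the algebra $H^0(\cO_Z)$ because $H$ is very ample. Let $U^j$ be the span of the products of $j$ elements of $U$. If $U^j=U^{j+1}$, then $U^j$ is stable under multiplication by $U$, so it is the whole algebra. Thus the chain $\kk=U^0\subset U^1\subset\dotsb$ increases strictly until its dimension is $c+1$. As $r'\geqslant c$, we get $U^{r'}=H^0(\cO_Z)$.

Trivialising $A|_Z$ by $h^{r'}g$, we conclude that $H^0(A)\to H^0(A|_Z)$ is surjective. Its kernel has codimension $c+1$ and contains $W$, a contradiction.
\end{proof}

\subsection{The Koszul complex}

We write $W\cdot H^0(B)$ for the image of the multiplication map $W\otimes H^0(B)\to H^0(A\otimes B)$.

\begin{lemma}\label{lem_koszul}
Let $A$ and $B$ be line bundles on a projective scheme $X$ with $H^i(B\otimes A^{-i})=0$ for all $i>0$. If the base scheme $R$ of $W\subset H^0(A)$ is finite, then
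\[
W\cdot H^0(B)=H^0(\cI_R\otimes A\otimes B).
\]
\end{lemma}

\begin{proof}
Consider the Koszul complex of $W\otimes A^{-1}\to\cO_X$, twisted by $A\otimes B$:
\[
\dotsb\xrightarrow{d_3}\cF_2\xrightarrow{d_2}\cF_1\xrightarrow{d_1}\cF_0,
\qquad \cF_i=\textstyle\bigwedge^iW\otimes B\otimes A^{1-i}.
\]
It is exact outside $R$: where a section $w\in W$ does not vanish, it trivialises $A$, and exterior multiplication by $w$ is a contracting homotopy.

For $i\geqslant1$ put $\cK_i=\ker d_i$ and $\cJ_i=\im d_{i+1}$. There are exact sequences
\[
0\to\cJ_i\to\cK_i\to\cK_i/\cJ_i\to0,
\qquad
0\to\cK_{i+1}\to\cF_{i+1}\to\cJ_i\to0.
\]
The sheaf $\cK_i/\cJ_i$ has finite support, so $H^i(\cK_i/\cJ_i)=0$. By hypothesis, $H^i(\cF_{i+1})=0$. The two sequences therefore give
\[
h^i(\cK_i)\leqslant h^i(\cJ_i)\leqslant h^{i+1}(\cK_{i+1})\quad\text{for all } i\geqslant1.
\]
Cohomology vanishes in degrees above $\dim X$, hence $H^1(\cK_1)=0$. Now take global sections in
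\[
0\to\cK_1\to W\otimes B\xrightarrow{d_1}\cI_R\otimes A\otimes B\to0.\qedhere
\]
\end{proof}

\section{Cactus varieties}\label{sec_cacti}

We first apply the two lemmas to the kernel of the catalecticant matrix, and then choose the splitting.

\subsection{Algebraic part: the kernel of the matrix}

\begin{prop}\label{prop_kernel}
Let $L=A\otimes B$ be very ample. Suppose that for each $W\subset H^0(A)$ of codimension at most $r'$, with base scheme $R$,
\begin{enumerate}
\item[(a)] $R$ is finite and $\deg R\leqslant\codim W$, and
\item[(b)] $W\cdot H^0(B)=H^0(\cI_R\otimes L)$.
\end{enumerate}
Then \eqref{equ_main} holds. Moreover, for $r\leqslant r'$ the union defining $\cactus{r}{X}$ is already closed.
\end{prop}

\begin{proof}
Fix $r\leqslant r'$ and $p\in\PP(H^0(L)^*)$. The matrix $M_{A,B}(p)$ represents the bilinear form $(a,b)\mapsto p(ab)$. Its rank is thus the codimension of
\[
W_p=\{a\in H^0(A)\mid p(ab)=0\text{ for all } b\in H^0(B)\}.
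\]

Suppose that $p\in\linspan{Z}$ with $\deg Z\leqslant r$. Then $W_p$ contains the kernel of the restriction map $H^0(A)\to H^0(A|_Z)$. Hence $\rk M_{A,B}(p)\leqslant\deg Z\leqslant r$.

Conversely, suppose that $\rk M_{A,B}(p)\leqslant r$, and let $R$ be the base scheme of $W_p$. By (a), $\deg R\leqslant r$. The functional $p$ vanishes on $W_p\cdot H^0(B)$, which is $H^0(\cI_R\otimes L)$ by (b). Hence $p\in\linspan{R}$.

So the union of the spans equals the zero set of the minors, and the latter is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
The bundle $A=H^{r'}$ is very ample, and \eqref{equ_vanishing} says that $B$ is $A$-regular. By Theorem~\ref{thm_mumford}, $B$ is globally generated, so $L$ is very ample. Conditions (a) and (b) of Proposition~\ref{prop_kernel} hold by Lemmas~\ref{lem_degree} and~\ref{lem_koszul}, respectively.
\end{proof}

\subsection{Cohomological part: choice of the splitting}

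\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $n=\dim X$. Fix a very ample $H$, take $m_0=m(\cO_X,H)$ from Theorem~\ref{thm_fujita}, and set
\[
L_0=H^{m_0+(n+1)r'}.
\]
Given $L=L_0\otimes N$ with $N$ ample, put $A=H^{r'}$ and $B=L\otimes A^{-1}$. For $1\leqslant i\leqslant n$, Theorem~\ref{thm_fujita} gives
\[
H^i(B\otimes A^{-i})=H^i\bigl(H^{m_0+(n-i)r'}\otimes N\bigr)=0.
\]
For $i>n$ the vanishing is automatic. Theorem~\ref{thm_criterion} now applies.
\end{proof}

Where an effective vanishing theorem is available, the bound becomes explicit.

\begin{cor}\label{cor_effective}
Let $X$ be a smooth projective variety of dimension $n$ in characteristic zero, with $H$ very ample and $N$ ample. Then $L=\omega_X\otimes H^{(n+1)r'}\otimes N$ satisfies the conclusion of Theorem~\ref{thm_main} with $A=H^{r'}$.
\end{cor}

\begin{proof}
For $1\leqslant i\leqslant n$ the bundle $B\otimes A^{-i}=\omega_X\otimes H^{(n-i)r'}\otimes N$ is the product of $\omega_X$ and an ample line bundle. By Kodaira's theorem \cite[Thm~4.2.1]{Laz04}, such a product has no higher cohomology. Apply Theorem~\ref{thm_criterion}.
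\end{proof}

\section{Arbitrary sufficiently ample splittings}\label{sec_all}

Condition \eqref{equ_vanishing} requires $B$ to be positive compared with $A$. To remove this dependence, we apply Lemma~\ref{lem_koszul} to the linear relations among the sections of $A$.

\subsection{Multiplication by a subspace of small codimension}

The next lemma is in the spirit of Green's $H^0$ lemma \cite[\S4.e]{Gre84}. Its proof follows the usual construction of the Buchsbaum--Rim complex from a Koszul complex on a projective bundle; compare \cite[App.~B.2]{Laz04}.

\begin{lemma}\label{lem_uniform}
Let $H$ be very ample, let $L=A\otimes B$, and let $W\subset H^0(A)$ have codimension $c$ and finite base scheme $R$. Assume that $A$ and $B\otimes H^{-c}$ are $H$-regular, and that $H^0(A)\cdot H^0(B)=H^0(L)$. Then $W\cdot H^0(B)=H^0(\cI_R\otimes L)$.
\end{lemma}

\begin{proof}
The inclusion ``$\subset$'' is clear. For $c=0$ the opposite one follows from the last assumption, so let $c\geqslant1$.

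\emph{Linear relations.} Embed $X$ in a projective space $\PP$ by $H$, and view $A$ as a sheaf on $\PP$. Theorem~\ref{thm_mumford} gives an exact sequence
\[
0\to\cK\to H^0(A)\otimes\cO_{\PP}\to A\to0.
\]
Here $H^1(\cK)=0$, since the map to $A$ is bijective on global sections and $H^1(\cO_{\PP})=0$. For $i\geqslant2$, the group $H^i(\cK(1-i))$ lies between $H^{i-1}(A(1-i))=0$ and $H^0(A)\otimes H^i(\cO_{\PP}(1-i))=0$. So $\cK(1)$ is $\cO_{\PP}(1)$-regular, and is generated by $T=H^0(\cK(1))$. Restriction to $X$ is right exact and yields the exact sequence
\begin{equation}\label{equ_presentation}
T\otimes H^{-1}\xrightarrow{\psi}H^0(A)\otimes\cO_X\to A\to0.
\end{equation}
With $E=H^0(A)/W$, this induces an exact sequence
\begin{equation}\label{equ_quotient}
T\otimes H^{-1}\to E\otimes\cO_X\to A|_R\to0.
\end{equation}

\emph{A linear system on a product.} On $Y=X\times\PP(E^*)$ put
\[
A'=H\boxtimes\cO(1),\qquad B'=(B\otimes H^{-1})\boxtimes\cO.
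\]
The first map of \eqref{equ_quotient} gives a linear map $T\to H^0(H)\otimes E=H^0(Y,A')$. Let $W'$ be its image. By \eqref{equ_quotient}, the base scheme of $W'$ is
\[
R'=\Proj\Sym(A|_R)\subset\Proj\Sym(E\otimes\cO_X)=Y.
\]
Since $A|_R$ is a line bundle on $R$, the projection identifies $R'$ with $R$ and $\cO(1)|_{R'}$ with $A|_R$. In particular, $R'$ is finite.

For $i>0$, the sheaf $\cO(-i)$ on $\PP(E^*)\simeq\PP^{c-1}$ has cohomology only in degree $c-1$, and only if $i\geqslant c$. By the K\"unneth formula, $H^i(Y,B'\otimes(A')^{-i})$ is therefore zero for $0<i<c$. For $i\geqslant c$ it equals
\[
H^j(B\otimes H^{-c-j})\otimes H^{c-1}(\PP^{c-1},\cO(-i)),\qquad j=i-c+1\geqslant1,
\]
which is zero because $B\otimes H^{-c}$ is $H$-regular. So Lemma~\ref{lem_koszul} applies to $W'$, $A'$ and $B'$. As $H^0(Y,A'\otimes B')=E\otimes H^0(B)$, its conclusion is that
\begin{equation}\label{equ_sections}
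T\otimes H^0(B\otimes H^{-1})\to E\otimes H^0(B)\to H^0(L|_R)
\end{equation}
is exact.

\emph{Lifting a section.} Let $s\in H^0(\cI_R\otimes L)$, and choose $\tau\in H^0(A)\otimes H^0(B)$ mapping to $s$. The class of $\tau$ in $E\otimes H^0(B)$ maps to $s|_R=0$. By \eqref{equ_sections}, this class comes from some $\theta\in T\otimes H^0(B\otimes H^{-1})$. Then $\tau-\psi(\theta)$ lies in $W\otimes H^0(B)$, and by \eqref{equ_presentation} it still maps to $s$.
\end{proof}

\subsection{A uniform bound for both factors}

\begin{proof}[Proof of Theorem~\ref{thm_all}]
Let $n=\dim X$, fix a very ample $H$, and let $\Delta\subset X\times X$ be the diagonal. Take $L_0=H^m$, where
\[
m=\max\{m(\cO_X,H)+n+r',\ m(\cI_\Delta,H\boxtimes H)\}.
\]
Let $A=L_0\otimes N_1$ and $B=L_0\otimes N_2$ with $N_1$ and $N_2$ nef. By Theorem~\ref{thm_fujita}, the bundles $A\otimes H^{-c}$ and $B\otimes H^{-c}$ are $H$-regular for $0\leqslant c\leqslant r'$. In particular, $G=A\otimes H^{-r'}$ and $B$ are globally generated. Hence $L$ is very ample, and Lemma~\ref{lem_degree} gives condition (a) of Proposition~\ref{prop_kernel}.

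Next we use the standard diagonal argument, as in \cite[\S3.2]{BBF24}. The bundle $N_1\boxtimes N_2$ is nef, so $H^1(X\times X,\cI_\Delta\otimes(A\boxtimes B))=0$. Thus restriction to $\Delta$, which is the multiplication $H^0(A)\otimes H^0(B)\to H^0(L)$, is surjective. Lemma~\ref{lem_uniform} now gives condition (b).
\end{proof}

\section{Further questions}\label{sec_questions}

\subsection{Sharper bounds}

Condition \eqref{equ_vanishing} was chosen for brevity and is not optimal. For $X=\PP^n$, $A=\cO(a)$ and $B=\cO(b)$, Lemmas~\ref{lem_degree} and~\ref{lem_uniform} apply as soon as $a,b\geqslant r'$. This recovers the range of \cite[Thm~1.5]{BB14}. A different sufficient condition, in terms of section rings, is given in \cite[\S5.1]{BBF24}. We claim no implication between that condition and ours, and we do not know the best bounds for general $X$.

\subsection{Scheme structure}

Like Theorem~\ref{thm_main} itself, our argument concerns closed points only. It would be interesting to carry it out in families, and so compare the scheme defined by the minors with the cactus scheme of \cite{BK24}.

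\appendix
\section{Appendix: arbitrary base fields}\label{sec_fields}

Now let $\kk$ be any field, and let the subscript $K$ denote extension to its algebraic closure $K$. Following \cite[App.~A]{BBF24}, define $\cactus{r}{X}$ as the smallest closed subscheme of $\PP(H^0(L)^*)$ whose extension contains $\cactus{r}{X_K}$. A proof of the next statement is sketched there. It is simpler with our splitting, because $L_0$ and $A$ are powers of one line bundle.

\begin{thm}
Theorem~\ref{thm_main} holds over every field.
\end{thm}

\begin{proof}
Choose $H$ very ample on $X$, put $m_0=m(\cO_{X_K},H_K)$, and define $L_0$, $A$ and $B$ over $\kk$ as in the proof of Theorem~\ref{thm_main}. Ampleness is preserved by field extension, so that proof applies to $L_K=A_K\otimes B_K$. Global sections commute with field extension. Hence $L$ is very ample because $L_K$ is, and $M_{A,B}$ is also the matrix of the extended splitting.

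Let $D=\{\rk M_{A,B}\leqslant r\}_{\mathrm{red}}$, with $r\leqslant r'$. Then $(D_K)_{\mathrm{red}}=\cactus{r}{X_K}$, so $D_K$ contains $\cactus{r}{X_K}$. Any closed subscheme whose extension contains $\cactus{r}{X_K}$ contains every point of $D$, because $D_K\to D$ is surjective. Since $D$ is reduced, it contains $D$. Thus $D=\cactus{r}{X}$.
\end{proof}

\end{document}
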